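# THE LE CAM DISTANCE FOR NONPARAMETRIC REGRESSION WITH AN UNKNOWN VARIANCE FUNCTION

Claude

*Autonomous unpublished manuscript*

Carter (2007) approximated a regression experiment with unknown mean and variance functions by two Gaussian processes, assuming smoothness above 3/4 for the mean and above 1 for the log-variance. We show that this approximation is valid exactly when both Hölder exponents exceed 1/2, and we find the exact range of its tuning parameter. For every pair of exponents we determine, up to constants, the Le Cam distance to the best approximation of this kind. If the Gaussian observations are kept on the design points, a rougher mean is allowed, and we identify the resulting boundary curve.

## 1. Introduction.

We determine when, and how accurately, a heteroscedastic regression can be replaced by a pair of Gaussian processes. The regression experiment $\mathcal P_n$ observes

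$$Y_i=f(i/n)+e^{\tau(i/n)/2}\xi_i,\qquad i=1,\dots,n, \tag{1.1}$$

with independent standard normal $\xi_i$. The mean $f$ and the log-variance $\tau$ are both unknown, with Hölder exponents $\alpha$ and $\beta$.

Carter [4] proposed the experiment $\mathcal Q_{n,m}$ that observes

$$dV(t)=\tau(t)\,dt+\sqrt{2/n}\,dW_2(t),\qquad dY(t)=f(t)\,dt+e^{\lambda_V(t)/2}n^{-1/2}\,dW_1(t) \tag{1.2}$$

on $[0,1]$. Here $W_1,W_2$ are independent Brownian motions and

$$\lambda_V(t)=m\,[V(\ell/m)-V((\ell-1)/m)],\qquad (\ell-1)/m<t\le \ell/m. \tag{1.3}$$

He proved asymptotic equivalence, for a suitable $m$, when $\alpha>3/4$ and $\beta>\max\{1,\alpha/(2\alpha-1)\}$. If either function is known, smoothness above $1/2$ is enough for the other [2, 5]. We show that nothing more is needed when both are unknown.

The construction in [4] assigns each wavelet coefficient either to the mean or to the variance. In ours, a vector of coefficients serves both purposes: its length is used for the variance and its direction for the mean.

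### 1.1. Asymptotic equivalence.

The deficiency of $\mathcal P$ with respect to $\mathcal Q$ is $\inf_T\sup_\theta\|T\mathbb P_\theta-\mathbb Q_\theta\|_{\rm TV}$, where $T$ runs over Markov kernels. The distance $\Delta(\mathcal P,\mathcal Q)$ is the larger of the two deficiencies. Bayes risks for a loss with values in $[0,1]$ differ by at most $\Delta$ [8].

We say that two experiments are *within* $\epsilon=\epsilon(\theta)$ if there are parameter-free kernels in both directions whose error at each $\theta$ is at most $\epsilon(\theta)$. Errors add along a chain of experiments. We also use three standard rules.

- Reduction by sufficiency is free, and so is adjoining or discarding pure noise. In particular, centered normals with a common unknown variance are interchangeable with their sum of squares.
- The *cost* of replacing one law by another is their squared Hellinger distance. It is at most the Kullback–Leibler divergence, taken in either order. The total cost over independent observations is at most the sum of the costs, and the error is at most its square root.
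- Suppose that a statistic $T$ has the same law in two experiments, and that the conditional experiments are within $\epsilon(T,\theta)$ by kernels measurable in $T$. Then the experiments are within $\mathbb E_\theta\min\{1,\epsilon(T,\theta)\}$.

Our kernels are explicit, and their measurability is routine.

### 1.2. Main results.

The parameter space $\Theta$ is defined in Section 2. Throughout, $\alpha'=\min(\alpha,1)$, $\beta'=\min(\beta,1)$, and $n$ is large. The constants $c,C$, and those implicit in $\asymp$, depend only on $\alpha,\beta$ and the Hölder radius $L$.

**1.2.1. Constant variance.** Let $\mathcal P_n^0$ be (1.1) with constant $\tau=\log\sigma^2$. As in [4, Theorem 1], let $\mathcal Q_n^0$ observe $V\sim\sigma^2\chi^2_n/n$ and, given $V$, the process $dY=f\,dt+(V/n)^{1/2}dW$.

**Theorem 1.** *For every $\alpha>0$,*
$$\Delta(\mathcal P_n^0,\mathcal Q_n^0)\asymp\min\{1,\ n^{1/2-\alpha}+n^{-(4\alpha-1)/(8\alpha+2)}\}.$$

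For $1/2<\alpha<1$, the argument in [4] gives the larger bound $n^{-(2\alpha-1)/(4\alpha+2)}$.

**1.2.2. Varying variance.** The next result settles when the experiment of [4, Theorem 2] is a valid approximation.

**Theorem 2.** *Let $\alpha,\beta>0$ and let $m_n$ be any sequence of positive integers. Then $\Delta(\mathcal P_n,\mathcal Q_{n,m_n})\to0$ if and only if $\alpha>1/2$, $\beta>1/2$ and*
$$m_n\,n^{-1/(2\beta'(2\alpha+1))}\to\infty,\qquad m_n\,n^{-(4\alpha+1)/(4\alpha+2)}\to0. \tag{1.4}$$

In particular, the single choice $m_n=\lfloor\sqrt n\rfloor$ works for all $\alpha,\beta>1/2$.

To discuss rates, we allow any rule for the noise level. A *profile* is a parameter-free measurable map $(V,t)\mapsto\lambda_V(t)$ that is bounded in $t$ for each $V$. We write $\mathcal Q_n(\lambda)$ for the corresponding experiment (1.2).

A profile is *centered* if $\mathbb P(\lambda_V(t)\le0)\ge1/2$ for every $t$ when $\tau\equiv0$. Every linear smoother of $V$ is centered. The condition excludes profiles that imitate sampling by making the noise very large between the design points.

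Let $\hat\lambda$ be the projection of $dV$ on the piecewise polynomials of degree less than $\lceil\beta\rceil$ over $K\asymp n^{1/(2\beta+1)}$ equal intervals. For $\beta\le1$ this is (1.3) with $m=K$. Put

$$\rho_n=n^{-\frac{2\beta-1}{2(2\beta+1)}}+n^{-\frac{8\alpha\beta-2\beta-1}{2(4\alpha+1)(2\beta+1)}}. \tag{1.5}$$

**Theorem 3.** *For all $\alpha,\beta>0$,*
$$\inf_{\lambda\ \mathrm{centered}}\Delta(\mathcal P_n,\mathcal Q_n(\lambda))\asymp\Delta(\mathcal P_n,\mathcal Q_n(\hat\lambda))\asymp\min\{1,\ n^{1/2-\alpha}+\rho_n\}.$$

The term $n^{1/2-\alpha}$ comes only from passing to continuous time. Let $\mathcal D_n(\lambda)$ observe independent $V_i\sim\mathcal N(\tau(i/n),2)$ and then, given $V=(V_1,\dots,V_n)$, independent $Y_i'\sim\mathcal N(f(i/n),e^{\lambda_V(i/n)})$.

**Theorem 4.** *For all $\alpha,\beta>0$, with the infimum over all profiles,*
$$\inf_\lambda\Delta(\mathcal P_n,\mathcal D_n(\lambda))\asymp\min\{1,\rho_n\}.$$
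*This tends to zero if and only if*
$$\beta>\frac12\qquad\text{and}\qquad\alpha>\frac14+\frac1{8\beta}. \tag{1.6}$$

*Remarks.* For $\alpha,\beta>1/2$, each of the three terms in Theorem 3 dominates in some region.

- The first term of $\rho_n$ is due to the skewness of the $\chi^2$ distribution. It dominates for $\alpha\ge\beta$.
- The second term is due to confounding between a rough mean and the variance. It dominates for $(6\beta+1)/(8\beta+4)\le\alpha\le\beta$.
- The term $n^{1/2-\alpha}$ dominates for smaller $\alpha$.

We do not determine the order of $\Delta(\mathcal P_n,\mathcal Q_{n,m})$ for each individual $m$.

The upper bounds are proved in Sections 3–6, the lower bounds in Section 7, and Theorem 2 in Section 8. Sections 9–11 contain the proofs of four lemmas.

### 1.3. Related work.

For a known variance, equivalence is due to Brown and Low [2], and Rohde [12] and Reiß [11] give rates. Brown and Zhang [3] showed that it fails at smoothness $1/2$. Grama and Nussbaum [5] cover a known mean and unknown variance for $\beta>1/2$. To our knowledge, the conditions of [4] for the joint problem have not been weakened before.

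The closest result on rates is that of Ray and Schmidt-Hieber [10]. For density and Poisson experiments with $1/2<\beta\le1$, they show that the distance to white noise has the order of the first term of (1.5). Section 7.3 adapts their comparison of Bayes risks under a nonuniform prior, which builds on [3].

We take localization by sample splitting from Nussbaum [9], and coupling along a dyadic tree from Brown, Carter, Low and Zhang [1]. The treatment of the coarsest coefficients follows [4]. Transforming only the residual from a preliminary fit, as in Section 5, also occurs in [7, 11].

Priors with random signs are standard in minimax testing [6]. Wang, Brown, Cai and Levine [13] used a random mean to show that the squared minimax rate for the variance function is $\max\{n^{-4\alpha},n^{-2\beta/(2\beta+1)}\}$. Thus the mean stops affecting that rate well below the boundary in (1.6).

## 2. The parameter spaces.

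For $s>0$ and $k=\lceil s\rceil-1$, let $H(s,L)$ consist of the functions $g$ on $[0,1]$ with $|g^{(j)}|\le L$ for $1\le j\le k$ and $|g^{(k)}(x)-g^{(k)}(y)|\le L|x-y|^{s-k}$. No bound is placed on $g$ itself.

**Definition 1.** With $\log\bar\sigma^2=\int_0^1\tau$,
$$\Theta=\{(f,\tau):\ f/\bar\sigma\in H(\alpha,L),\ \tau\in H(\beta,L)\}.$$

As in [4], the space is invariant under changes of location and scale. The lower bounds use only uniformly bounded $f$ and $\tau$.

The *$k$-cells* are the intervals $((\ell-1)/k,\ell/k]$. Put $r=\lceil\alpha\rceil$. On $\Theta$ we have $|\tau-\log\bar\sigma^2|\le L$, and $f$ is uniformly within $C\bar\sigma k^{-\alpha}$ of a piecewise polynomial of degree less than $r$ on the $k$-cells.

Fix powers of two $K\asymp n^{1/(2\beta+1)}$ and $F\asymp n^{1/(2\alpha+1)}$. Let $d\ge1$ be the smallest power of two such that $M=Kd$ satisfies $M^{4\alpha+1}\ge n^2/K$. Then

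$$KM/n\asymp\rho_n^2,\qquad nM^{-4\alpha}\le KM/n,\qquad F\le CM. \tag{2.1}$$

The last inequality follows from $M^{4\alpha+2}\ge n^2$. We write $\varepsilon=(K/n)^{1/2}\asymp K^{-\beta}$.

*Remark.* If $n$ is a power of two and $\alpha\le1$, the upper bounds use only one property of $f$: its oscillation on each dyadic cell $I$ is at most $L\bar\sigma|I|^\alpha$. They therefore also hold on the Haar–Besov classes of [4, Definition 2].

## 3. Constant variance.

### 3.1. Two transformations.

Shifting a normal mean by $b$ standard deviations costs at most $|b|^2/2$. Changing the log-variance of $p$ normals, or of a scaled $\chi^2_p$, by $x\in[-2,2]$ costs at most $Cpx^2$.

The divergence of $\mathcal N(0,2/\nu)$ from the law of $\log(\chi^2_\nu/\nu)$ is at most $C/\nu$ [4, Section 10.1]. Hence, for $N/2\le\nu\le N$,

$$\text{replacing }\log(\chi_\nu^2/\nu)\text{ by }\mathcal N(0,2/N)\text{ costs at most }C\{N^{-1}+(1-\nu/N)^2\}. \tag{3.1}$$

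In the next two lemmas, one experiment is *converted* into another by adjoining pure noise, applying a parameter-free bijection and replacing the law. Conversions therefore work in both directions. The proofs are in Section 9.

**Lemma 1.** *Let $p\ge2$. The observation $X\sim\mathcal N(b,\varsigma^2I_p)$ can be converted into independent $S\sim\varsigma^2\chi^2_p$ and $Z\sim\mathcal N(\mu,I_p)$, where $\mu=b/\varsigma$, at cost at most $|\mu|^2(3+|\mu|^2)/p$.*

**Lemma 2.** *Let $\nu\ge1$ and $|t|\le1$. Independent observations $S_\pm\sim\varsigma^2e^{\pm t}\chi^2_\nu$ can be converted into independent $S\sim\varsigma^2\chi^2_{2\nu}$ and $G\sim\mathcal N(\sqrt\nu\,t,1)$ at cost at most $2t^2+\nu t^4$.*

### 3.2. The upper bound in Theorem 1.

We may assume $\alpha>1/2$. In this subsection $K=1$, so that $M\asymp n^{2/(4\alpha+1)}$.

Let $a=(f(i/n))_i$. Let $\Pi$ be the projection on the piecewise polynomials of degree less than $r$ on the $M$-cells, evaluated at the design. Its rank is $D\le rM$. The residual $b=a-\Pi a$ satisfies $|b|^2/\sigma^2\le CnM^{-2\alpha}\le C\sqrt M$.

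Lemma 1 converts $Y-\Pi Y$ into $S\sim\sigma^2\chi^2_{n-D}$ and $Z\sim\mathcal N(b/\sigma,I)$ at cost $CM/n$. By (3.1), used twice, replacing $S/(n-D)$ by $V\sim\sigma^2\chi_n^2/n$ also costs at most $CM/n$.

Condition on $V$ and put $x=\log(V/\sigma^2)$. Change the variance of $\Pi Y$ to $V$ and the mean of $Z$ to $b/\sqrt V$. For $|x|\le1$ this costs $CMx^2$, and $\mathbb E\min(1,x^2)\le C/n$. The vector $\Pi Y+\sqrt V Z$ is now $\mathcal N(a,VI)$.

By sufficiency, this vector is equivalent to the process in $\mathcal Q_n^0$ with $f$ replaced by the step function equal to $f(i/n)$ on the $i$th $n$-cell. Restoring $f$ costs $Cn^{1-2\alpha'}$ when $|x|\le1$. The total error is at most $C\{(M/n)^{1/2}+n^{1/2-\alpha}\}$. $\square$

## 4. A local result for a variance function.

In Sections 4–6 we assume (1.6). Then $4\alpha\beta'>1$, $\alpha>1/4$ and $M=o(n)$.

For a function $h$, let $\kappa_k(h)$ be the smallest $\kappa\ge1$ such that

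$$|h(t)|\le\kappa\varepsilon,\qquad|h(s)-h(t)|\le\kappa\varepsilon(K|s-t|)^{\beta'} \tag{4.1}$$

for all $s,t$ in the $k$th $K$-cell. Put $\kappa(h)^4=K^{-1}\sum_k\kappa_k(h)^4$.

**Lemma 3.** *Let $\mathcal I$ be the set of odd indices or the set of even indices, and let $\lambda$ be a known function. The observations $(Y_i)_{i\in\mathcal I}$ are within*
$$C\kappa(\tau-\lambda)^2\rho_n+\mathbf 1\{\|\tau-\lambda\|_\infty>1\}$$
*of independent observations $V_i\sim\mathcal N(\tau(i/n),2)$ and $Y_i'\sim\mathcal N(f(i/n),e^{\lambda(i/n)})$, $i\in\mathcal I$.*

Put $h=\tau-\lambda$. We may assume $\|h\|_\infty\le1$. Write $h_i=h(i/n)$ and $a_i=f(i/n)e^{-\lambda(i/n)/2}$. After division by $e^{\lambda(i/n)/2}$, the data are independent $\mathcal N(a_i,e^{h_i})$. We must reach independent vectors $\mathcal N(a,I)$ and $\mathcal N(h,2I)$.

### 4.1. The intermediate experiments.

Choose $\gamma\ge1$ with $1/(2\alpha)<\gamma<2\beta'$. For $j\ge0$ set
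$$d_j=d\,2^{\lfloor(\gamma-1)j\rfloor},\qquad M_j=K2^jd_j\asymp M2^{\gamma j},\qquad N_j=n/(K2^{j+1}).$$
Let $J$ be the first $j$ with $4rd_j>N_j$. Then $J\ge1$ and $N_J\ge2$.

A *block* of level $j$ is the set $B$ of those $i\in\mathcal I$ for which $i/n$ lies in a given $K2^j$-cell. Its size $N_B$ is $\lfloor N_j\rfloor$ or $\lceil N_j\rceil$. For $j<J$ it splits into two blocks $B_0,B_1$ of level $j+1$.

For $j<J$, let $U_B\subset\mathbb R^B$ consist of the vectors $(p(i/n)e^{-\lambda(i/n)/2})_{i\in B}$, where $p$ is a piecewise polynomial of degree less than $r$ on the $M_j$-cells. At level $J$ put $U_B=\mathbb R^B$. Then $U_B\subset U_{B_0}\oplus U_{B_1}$.

The dimension $D_B$ of $U_B$ is at most $Cd_j$ at every level, and $d_{j+1}\le2d_j$. For $j<J$ we also have $N_B-D_B\ge N_j/2\ge2$.

Let $\Pi_j$ be the projection on the sum of the $U_B$ of level $j$. Let $h_B$ be the average of the $h_i$ over $B$, and let $h^j$ be the vector equal to $h_B$ on each block of level $j$. For such a block, lying in the $k$th $K$-cell,

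$$|(a-\Pi_ja)_B|^2\le CN_jM_j^{-2\alpha},\qquad\max_{i,i'\in B}|h_i-h_{i'}|\le\eta_B:=\kappa_k\varepsilon2^{-j\beta'}. \tag{4.2}$$

The first bound uses $\bar\sigma e^{-\lambda/2}\le C$.

The experiment $\mathcal E_j$ observes three independent vectors,
$$X\sim\mathcal N(\Pi_ja,\operatorname{diag}e^{h^j}),\qquad Z\sim\mathcal N(a-\Pi_ja,I),\qquad G\sim\mathcal N(h-h^j,2I).$$
Adjoin pure noise $Z$ and $G$ to the data. Since $\Pi_J=I$, passing to $\mathcal E_J$ then costs at most

$$C|h-h^J|^2\le C\kappa^2M_J\varepsilon^22^{-2J\beta'}\le C\kappa^2KM/n. \tag{4.3}$$

### 4.2. Moving up one level.

We pass from $\mathcal E_{j+1}$ to $\mathcal E_j$ by three operations, performed simultaneously on all blocks $B$ of level $j$.

*The coordinates that carry the mean.* For $i=0,1$, the component of $X_{B_i}$ orthogonal to $U_{B_i}$ is centered. Set aside $\nu=\min_i(N_{B_i}-D_{B_i})$ of its coordinates in each half. There remain $N_B-2\nu\le Cd_j$ coordinates. Change their variances to $e^{h_B}$, at cost $Cd_j\eta_B^2$.

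*The ratio of the variances.* Reduce the two groups that were set aside to their sums of squares. Apply Lemma 2 with
$$t=(h_{B_0}-h_{B_1})/2,\qquad\log\varsigma^2=(h_{B_0}+h_{B_1})/2.$$
This costs $C(\eta_B^2+N_j\eta_B^4)$ and gives $\varsigma^2\chi^2_{2\nu}$ and $\mathcal N(\sqrt\nu\,t,1)$. If $\nu=0$, the latter is just pure noise.

Since $|\log\varsigma^2-h_B|\le|t|/N_B$, changing $\varsigma^2$ to $e^{h_B}$ costs $C\eta_B^2$. Expand the sum of squares back into $2\nu$ centered normals. We now have $X_B\sim\mathcal N((\Pi_{j+1}a)_B,e^{h_B}I)$.

Next change the mean $\sqrt\nu\,t$ to $(2N_{B_0}N_{B_1}/N_B)^{1/2}t$. The two numbers under the square roots differ by at most $Cd_j$, so this costs $Cd_j\eta_B^2$. The new variable has the law that $\langle G,e_B\rangle/\sqrt2$ has in $\mathcal E_j$, where $e_B$ is the unit contrast between $B_0$ and $B_1$. In $\mathcal E_{j+1}$ that coordinate is pure noise, so we substitute the new variable for it.

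*The details of the mean.* The component of $X_B$ orthogonal to $U_B$ has dimension $p=N_B-D_B$ and mean $b=(\Pi_{j+1}a-\Pi_ja)_B$. By (4.2), $|b|^2\le CN_jM_j^{-2\alpha}$.

Lemma 1 converts this component into $e^{h_B}\chi_p^2$ and $\mathcal N(e^{-h_B/2}b,I)$, at cost $C(|b|^2+|b|^4)/N_j$. Changing the latter mean to $b$ costs $C\kappa_k^2\varepsilon^2|b|^2$.

Expand the $\chi^2$ variable into the new, centered, component of $X_B$ orthogonal to $U_B$. The part of the normal vector that lies in $(U_{B_0}\oplus U_{B_1})\ominus U_B$ replaces the corresponding pure-noise part of $Z$. The rest of that vector is pure noise. The result is $\mathcal E_j$.

Sum the costs over the $K2^j$ blocks and use $n\varepsilon^2=K$. The total is at most

$$C\kappa^4\Big\{\frac{KM_j}{n}2^{-2j\beta'}+\frac{K^2}{n}2^{-4j\beta'}+K2^jM_j^{-2\alpha}+nM_j^{-4\alpha}\Big\}. \tag{4.4}$$

We have $2KM^{-2\alpha}\le K^2/n+nM^{-4\alpha}$. By (2.1) and the choice of $\gamma$, (4.4) is therefore at most $C\kappa^4\rho_n^22^{-cj}$. Summing square roots shows that $\mathcal E_J$ and $\mathcal E_0$ are within $C\kappa^2\rho_n$.

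### 4.3. The top level.

In $\mathcal E_0$, each $X_B$ is equivalent to its projection on $U_B$ together with an independent $S_B\sim e^{h_B}\chi^2_{N_B-D_B}$.

Change the variance of the projection to $1$, at cost $Cd\kappa_k^2\varepsilon^2$. By (3.1), replacing $\log\{S_B/(N_B-D_B)\}$ by $\mathcal N(h_B,2/N_B)$ costs at most $Cd/N_0$. The total over the $K$ blocks is at most $C\kappa^2KM/n$.

These variables supply the remaining components of $Z$ and $G$, giving $\mathcal N(a,I)$ and $\mathcal N(h,2I)$. Together with (4.3), this proves Lemma 3. $\square$

## 5. Changing the noise level.

For a known bounded function $\lambda$, let $\mathcal G(\lambda)$ observe $dY=f\,dt+e^{\lambda/2}n^{-1/2}dW$. In this case let $\mu$ be Lebesgue measure.

We use the same notation for independent observations $\mathcal N(f(i/n),e^{\lambda(i/n)})$ at the even indices. In that case $\mu$ gives mass $1/n$ to each of those design points.

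In both cases $\mathcal G(\lambda)$ is equivalent to standard white noise on $L^2(\mu)$ with drift $g=\sqrt n\,e^{-\lambda/2}f$. With norms taken in $L^2(\mu)$, define
$$\omega(h)=\begin{cases}\min\{1,\sqrt F\,\|h\|_2\}&\text{if }\|h\|_\infty\le L+1,\\ 1&\text{otherwise.}\end{cases}$$

**Lemma 4.** (a) *$\mathcal G(\lambda)$ and $\mathcal G(\lambda')$ are within $C\{\omega(\lambda-\tau)+\omega(\lambda'-\tau)\}$.*

(b) *In continuous time, suppose that $e^{-\lambda}$ and $e^{-\lambda'}$ have equal integrals over each $k$-cell. At parameters with $\|\lambda-\tau\|_\infty,\|\lambda'-\tau\|_\infty\le L+1$, the experiments are within $C\sqrt n\,k^{-\alpha'}\|\lambda-\lambda'\|_2$.*

*Proof.* By symmetry it is enough to treat one direction. We may assume both sup-norm bounds, so $\bar\sigma e^{-\lambda/2}$ and $\bar\sigma e^{-\lambda'/2}$ lie in $[c,C]$.

(a) Put $q=e^{(\lambda-\lambda')/2}-1$. The target drift is $g'=(1+q)g$. Let $\Pi$ project on the functions $e^{-\lambda/2}p$, where $p$ is a piecewise polynomial of degree less than $r$ on the $F$-cells.

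Norms on polynomials of fixed degree are equivalent. So these functions satisfy $\sup_Iv^2\le CF\int_Iv^2\,d\mu$ on each cell $I$. It follows that the kernel of $\Pi$ satisfies $\Pi(t,t)\le CF$, and that $\Pi$ is bounded in the sup-norm. Hence
$$\|\Pi g-g\|_\infty\le C\sqrt nF^{-\alpha}\le C\sqrt F.$$

Apply $A=I+q\Pi$, a finite-rank perturbation of the identity, to the observation. The new drift differs from $g'$ by $q(\Pi g-g)$, and the new covariance is $AA^*$. We have
$$\|Ag-g'\|_2^2\le CF\|q\|_2^2,\qquad\|A-I\|_{\rm HS}^2=\int q(t)^2\Pi(t,t)\,d\mu\le CF\|q\|_2^2.$$
If $\|A-I\|_{\rm HS}\le1/4$, the formula for the divergence between Gaussian laws gives a cost of at most $CF\|q\|_2^2$. Otherwise the claim is trivial. Finally, $|q|\le C|\lambda-\lambda'|$.

(b) On a $k$-cell $I$, the functions $v=e^{-\lambda/2}$ and $v'=e^{-\lambda'/2}$ have the same $L^2(I)$ norm. Let $O$ rotate $v$ to $v'$ in their span and fix its orthogonal complement. Then $\|O-I\|=\|v-v'\|_2/\|v\|_2$, and $O$ preserves white noise.

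Let $f_0$ be $f$ minus its value at one point of the cell. Then
$$O(vf)-v'f=(O-I)(vf_0)+(v-v')f_0.$$
The norm of this function is at most $2\|v-v'\|_2\sup_I|f_0|\le Ck^{-\alpha'}\|\lambda-\lambda'\|_{L^2(I)}$. Sum the squares over the cells. $\square$

## 6. Proving the upper bounds in Theorems 3 and 4.

Call an estimator $\lambda$ of $\tau$ a *pilot* if $\sup_\Theta\max_k\mathbb E\,\kappa_k(\tau-\lambda)^q\le C_q$ for every $q$. Since $\varepsilon$ is a negative power of $n$ up to constants, Markov's inequality and (2.1) show that a pilot satisfies

$$\mathbb E\,\kappa(\tau-\lambda)^2\le C,\qquad\mathbb P(\|\tau-\lambda\|_\infty>1)\le C/n,\qquad\mathbb E\,\omega(\lambda-\tau)\le C\rho_n. \tag{6.1}$$

**Lemma 5.** *There is a pilot $\lambda^1$ based on the $Y_i$ with $i$ odd, and a pilot $\lambda^2$ based on the $V_i$ with $i$ even. The profile $\hat\lambda$ is also a pilot.*

The proof is in Section 10.

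### 6.1. The sampled experiment.

Condition on the odd $Y_i$, and apply Lemma 3 with $\lambda^1$ to the even $Y_i$. This produces $(V_i,Y_i')$ for even $i$.

Next condition on these $V_i$ as well. By Lemma 4(a), change the log-variance of the $Y_i'$ from $\lambda^1$ to $\lambda^2$. The even variables are now independent of the odd $Y_i$.

Finally, condition on the even variables and apply Lemma 3 with $\lambda^2$ to the odd $Y_i$. The result is $\mathcal D_n(\lambda^2)$.

By (6.1), each of the three steps has error at most $C\rho_n$. When (1.6) fails, $\rho_n\ge1$. This proves the upper bound in Theorem 4.

### 6.2. The continuous experiment.

Let $\alpha,\beta>1/2$, which implies (1.6). We show that every profile satisfies

$$\Delta(\mathcal P_n,\mathcal Q_n(\lambda))\le C\Big\{n^{1/2-\alpha}+\rho_n+\sup_\Theta\mathbb E\,\omega(\lambda_V-\tau)\Big\}. \tag{6.2}$$

For a function $g$, let $g_n$ equal $g(i/n)$ on the $i$th $n$-cell. By sufficiency of the increments, $\mathcal D_n(\lambda^2)$ is equivalent to (1.2) with drifts $\tau_n,f_n$ and profile $\lambda_n^2$. Here $\lambda^2$ is computed from $V_i=n[V(i/n)-V((i-1)/n)]$.

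On the event $\|\lambda^2-\tau\|_\infty\le1$, replacing $f_n$ by $f$ costs $Cn^{1-2\alpha'}$. Replacing $\tau_n$ by $\tau$ costs $Cn^{1-2\beta'}\le C\rho_n^2$.

Before this last replacement, $\mathbb E\,\omega(\lambda_n^2-\tau)\le C\rho_n$, by (4.1) and $\|\tau_n-\tau\|_\infty\le Ln^{-\beta'}\le L\varepsilon$. The bound persists afterwards because $0\le\omega\le1$. Lemma 4(a), applied given $V$, now yields (6.2).

Taking $\lambda=\hat\lambda$ and using (6.1) proves the upper bound in Theorem 3. That bound is trivial if $\min(\alpha,\beta)\le1/2$. $\square$

## 7. Lower bounds.

### 7.1. A family of decision problems.

**Lemma 6.** *For each $p\in[0,1]^k$ there is a function $\Phi:[0,1]^k\to[0,1]$, affine in each coordinate, with $0\le\partial_i\Phi\le k^{-1/2}$ and*
$$|\Phi(x)-\Phi(p)|\ge c\min\Big\{1,\ k^{-1/2}\sum_i|x_i-p_i|\Big\}$$
*whenever $x\ge p$ or $x\le p$ coordinatewise.*

The proof is in Section 11.

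We estimate functions $x_1,\dots,x_k\in[0,1]$ of the parameter under the loss $\Phi((x_1-\hat x_1)^2,\dots,(x_k-\hat x_k)^2)$. Suppose that the $x_i$ are independent under the posterior. Since $\Phi$ is affine and nondecreasing in each coordinate, the Bayes risk is

$$\mathbb E\,\Phi\big(\operatorname{Var}(x_1\mid\text{data}),\dots,\operatorname{Var}(x_k\mid\text{data})\big). \tag{7.1}$$

If the posterior variances are independent, the expectation can be moved inside $\Phi$.

Let $\psi(x)=e^x/(1+e^x)$. For a binary parameter $u$ with $\mathbb P(u=1)=\pi$ and likelihood ratio $\Lambda$,

$$\mathbb E\operatorname{Var}(u\mid\text{data})=(1-\pi)\,\mathbb E_0\,\psi\Big(\log\Lambda+\log\frac{\pi}{1-\pi}\Big). \tag{7.2}$$

Fix a smooth bump $0\le\phi\le1$, supported in $(0,1)$ and equal to $1$ on $[1/4,3/4]$. A sum of disjointly supported copies with heights $\pm A$ and width $w\le1$ lies in $H(s,CAw^{-s})$. All the parameters below are therefore in $\Theta$ once the constant $c_0$ is small.

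Given $N$, let $\phi_k$ be the copy of $\phi$ on $I_k=((k-1)N/n,kN/n]$.

### 7.2. Discretization.

This argument is of the type used in [3]. Take $\tau=0$, and compare $f=0$ with $f_1=c_0n^{-\alpha}\sum_i\phi(nt-i+1)$. The regression has the same law under both.

Put $X=\int f_1^2\mathbf 1\{\lambda_V\le0\}/\int f_1^2\in[0,1]$. For a centered profile, $\mathbb EX\ge1/2$. Given $V$, the total variation distance between the two laws of $Y$ is at least
$$c\min\Big\{1,\Big(n\int f_1^2e^{-\lambda_V}\Big)^{1/2}\Big\}\ge cX\min\{1,n^{1/2-\alpha}\}.$$
Hence $\Delta(\mathcal P_n,\mathcal Q_n(\lambda))\ge c\min\{1,n^{1/2-\alpha}\}$. The same proof applies to $\mathcal Q_n^0$, because $\mathbb P(\chi^2_n\le n)\ge1/2$.

### 7.3. Skewness.

In this subsection and the next, $\mathcal Q$ is $\mathcal Q_n(\lambda)$ or $\mathcal D_n(\lambda)$, with an arbitrary profile. Put $N=\lfloor n/K\rfloor$ and $\varepsilon_0=c_0N^{-1/2}$.

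Take $f=0$ and $\tau=\varepsilon_0\sum_{k\le K}u_k\phi_k$, where the $u_k$ are independent Bernoulli$(2/3)$. In $\mathcal Q$, the observation $V$ is then sufficient. Both experiments are products over the intervals $I_k$.

Write $h_i=\varepsilon_0\phi(i/N)$. Under $u_k=0$, the log-likelihood ratio for $u_k$ in the regression is $\sum_{i\le N}X_i$. In $\mathcal D_n$ it has the law of $\sum_{i\le N}X_i'$. Here
$$X_i=\tfrac12\{(1-e^{-h_i})\xi_i^2-h_i\},\qquad X_i'=h_i\xi_i/\sqrt2-h_i^2/4.$$
Up to $O(h_i^4)$, the differences $\mathbb EX_i^q-\mathbb EX_i'^q$ for $q=1,2,3$ are $h_i^3/12$, $-h_i^3/2$ and $h_i^3$. The fourth moments are $O(h_i^4)$.

Exchange the summands one at a time and use Taylor's formula. This gives
$$\mathbb E\psi\Big(\log2+\sum X_i\Big)-\mathbb E\psi\Big(\log 2+\sum X_i'\Big)=\sum_ih_i^3\,\mathbb E\zeta(\log2+T_i)+O(N^{-1}).$$
Here $T_i$ is the hybrid sum without its $i$th term, so $\mathbb ET_i^2\le Cc_0^2$, and
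$$\zeta=\psi'/12-\psi''/4+\psi'''/6=\tfrac12\psi^2(1-\psi)(2\psi-1).$$
Since $\zeta(\log2)>0$ and $\zeta$ is Lipschitz, the difference is at least $cN^{-1/2}$ for a small fixed $c_0$.

In both Gaussian experiments the log-likelihood ratio is $\mathcal N(-v/2,v)$, and the two values of $v$ differ by a Riemann-sum error $O(N^{-1})$. The same bound therefore holds for $\mathcal Q_n$.

By (7.2), the expected posterior variances of each $u_k$ in $\mathcal P_n$ and in $\mathcal Q$ differ by at least $cN^{-1/2}$. Lemma 6 and (7.1) give

$$\Delta(\mathcal P_n,\mathcal Q)\ge c\min\{1,(K/N)^{1/2}\}\ge c\min\{1,K/\sqrt n\}. \tag{7.3}$$

This is the first term of $\rho_n$, and the proof is valid for every $\beta>0$.

### 7.4. Confounding of the mean and the variance.

We now prove

$$\Delta(\mathcal P_n,\mathcal Q)\ge c\min\{1,(KM/n)^{1/2}\}. \tag{7.4}$$

If $\beta\le1/2$ or $\alpha\ge\beta$, this follows from (7.3). Otherwise we may assume $\alpha\ge1/4+1/(8\beta)$. Indeed, $KM/n\asymp1$ at that value, and lowering $\alpha$ further only enlarges $\Theta$. Then $d\to\infty$ and $d/N\to0$.

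Keep $\tau=\varepsilon_0\sum_ku_k\phi_k$. In the middle half of $I_k$, place $d$ disjoint intervals of length $\lfloor N/(4d)\rfloor/n$ with endpoints on the design. Let $\phi_{k1},\dots,\phi_{kd}$ be the bumps on them, and take
$$f=c_0M^{-\alpha}\sum_kv_k\sum_{l\le d}\pm\phi_{kl}.$$
The $u_k,v_k\in\{0,1\}$ and the signs are now independent and uniform.

Let $a^2=c_0^2M^{-2\alpha}\sum_i\phi_{kl}(i/n)^2$. Then $a^2\asymp nM^{-2\alpha-1}$, so $da^4\asymp1$ and $a\to0$.

We compare two problems with the same $\Phi$: estimating $x_k^+=(u_k+v_k)/2$, and estimating $x_k^-=(u_k+1-v_k)/2$.

In $\mathcal Q$, the likelihood is a product of factors, each involving only one $u_k$ or only one $v_k$ with its signs. All the $u_k$ and $v_k$ are therefore independent under the posterior. So $x_k^+$ and $x_k^-$ have the same posterior variance, and by (7.1) the two Bayes risks are equal.

In $\mathcal P_n$, the intervals $I_k$ are independent. The expected posterior variances of $x_k^+$ and $x_k^-$ differ by $\mathbb E\operatorname{Cov}(u_k,v_k\mid Y)$. By Lemma 6, (7.4) follows once we show

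$$\mathbb E\operatorname{Cov}(u_k,v_k\mid Y)\le-c\,(d/N)^{1/2}. \tag{7.5}$$

Let $p_{uv}$ be the density of the data in $I_k$ given $(u_k,v_k)=(u,v)$. Put $\Lambda=p_{10}/p_{00}$, $\Lambda_u=p_{u1}/p_{u0}$ and $\Gamma=\log(\Lambda_1/\Lambda_0)$. The posterior covariance is $(p_{11}p_{00}-p_{10}p_{01})/(\sum p_{uv})^2$. Therefore

$$\mathbb E\operatorname{Cov}(u_k,v_k\mid Y)=\frac14\,\mathbb E_{00}\,\frac{\Lambda\Lambda_0(e^\Gamma-1)}{1+\Lambda+\Lambda_0+\Lambda\Lambda_0e^\Gamma}. \tag{7.6}$$

The variance equals $e^{u\varepsilon_0}$ on the support of each $\phi_{kl}$. Hence
$$\log\Lambda_u=\sum_{l\le d}\big\{\log\cosh(aZ_le^{-u\varepsilon_0})-\tfrac12a^2e^{-u\varepsilon_0}\big\},$$
where the $Z_l$ are independent standard normals under $p_{00}$. It follows that
$$\Gamma=\sum_{l\le d}\int_0^{\varepsilon_0}\big\{\tfrac12a^2e^{-s}-aZ_le^{-s}\tanh(aZ_le^{-s})\big\}\,ds.$$

Put $g=da^2\varepsilon_0/2\asymp(d/N)^{1/2}$. The inequalities $x^2-x^4/3\le x\tanh x\le x^2$ give
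$$\mathbb E_{00}\Gamma=-g(1+o(1)),\qquad\operatorname{Var}_{00}\Gamma\le3da^4\varepsilon_0^2=o(g^2).$$
Thus $\Gamma/g\to-1$ in $L^2$.

The divergences of $p_{00}$ from $p_{10}$ and from $p_{01}$ are at most $CN\varepsilon_0^2$ and $Cda^4$, and both are bounded. So $\log\Lambda$ and $\log\Lambda_0$ are bounded in probability. With probability at least $1/2$, the integrand in (7.6) is therefore at most $-cg$.

The integrand is always at most $\max(\Gamma,0)$, whose expectation is $o(g)$. This proves (7.5) and (7.4).

Sections 7.2–7.4 give the lower bounds in Theorems 3 and 4.

For Theorem 1 with $\alpha>1/2$, repeat this subsection with $K=1$, $N=n$, $d=M\asymp n^{2/(4\alpha+1)}$ and the constant function $\tau=u_1\varepsilon_0$. The likelihood in $\mathcal Q_n^0$ factors in the same way, so the distance is at least $c(M/n)^{1/2}$. Together with Section 7.2, this completes the proofs of Theorems 1, 3 and 4. $\square$

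## 8. Proving Theorem 2.

The profile (1.3) is centered, so Theorem 3 shows that $\alpha,\beta>1/2$ is necessary. Assume this from now on. Then $F=o(\sqrt n)$, and (1.4) reads
$$Fm^{-2\beta'}\to0,\qquad Fm^2/n^2\to0.$$

On the $\ell$th $m$-cell we have $\lambda_V=\bar\tau+(2m/n)^{1/2}Z_\ell$. Here $\bar\tau$ is the cellwise average of $\tau$, and the $Z_\ell$ are independent standard normals. Constants in this section may also depend on the sequence $m_n$.

### 8.1. Sufficiency.

Under (1.4), the event $\Omega=\{\max_\ell(2m/n)^{1/2}|Z_\ell|\le1\}$ has probability tending to one. On $\Omega$, $\lambda_V$ takes values in $[\min\tau-1,\max\tau+1]$.

If $m\le\sqrt n$, then
$$\mathbb E\,\omega(\lambda_V-\tau)\le\sqrt F\{Lm^{-\beta'}+(2m/n)^{1/2}\}+\mathbb P(\Omega^c)\to0,$$
and (6.2) applies.

If $m>\sqrt n$, we first average the noise level. Let $k_0\asymp\sqrt n$ be a power of two, and put $k_j=2^jk_0$. Let $w_j$ be the cellwise average of $w=\bar\sigma^2e^{-\lambda_V}$ over the $k_j$-cells. Define profiles $\lambda^{(j)}$ by $w_j=\bar\sigma^2e^{-\lambda^{(j)}}$. On $\Omega$ they are all within $L+1$ of $\tau$.

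The values of $w$ on different $m$-cells are independent, with means $\bar\sigma^2e^{-\bar\tau+m/n}$ and variances at most $Cm/n$. Each $w_j(t)$ averages them with weights at most $k_j/m$. With $w^*=\bar\sigma^2e^{-\tau+m/n}$, we get

$$\mathbb E\|w_j-w^*\|_2\le C\{(k_j/n)^{1/2}+n^{-\beta'/2}\}. \tag{8.1}$$

Condition on $V$. Use Lemma 4(b) to pass from $\lambda_V$ to the first $\lambda^{(j)}$ with $k_j\ge n$, and then from each $\lambda^{(j+1)}$ to $\lambda^{(j)}$. By (8.1), the distance between $\mathcal Q_{n,m}$ and $\mathcal Q_n(\lambda^{(0)})$ is at most
$$\mathbb P(\Omega^c)+Cn^{1/2-\alpha'}+C\sqrt n\sum_{j\ge0}k_j^{-\alpha'}\{(k_j/n)^{1/2}+n^{-\beta'/2}\}.$$
The last term is at most $C\{n^{(1-2\alpha')/4}+n^{(1-\alpha'-\beta')/2}\}$, so this distance tends to zero.

By (8.1) again,
$$\mathbb E\,\omega(\lambda^{(0)}-\tau)\le C\sqrt F(n^{-1/4}+m/n)+\mathbb P(\Omega^c)\to0.$$
Now (6.2) finishes the proof.

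### 8.2. Necessity.

If (1.4) fails, then along a subsequence either $m^{-\beta'}\ge cF^{-1/2}$ or $m/n\ge cF^{-1/2}$.

Put $N=\lfloor n/F\rfloor$. We will fix $\tau$ and take $f=c_0N^{-1/2}\sum_{k\in\mathcal K}u_k\phi_k$, where $|\mathcal K|\asymp F$ and the $u_k$ are independent Bernoulli$(1/2)$.

In $\mathcal P_n$, and in $\mathcal Q_{n,m}$ given $V$, the problem for $u_k$ is a Gaussian shift. The squared signal-to-noise ratios are, respectively,
$$s_k=\frac{c_0^2}{N}\sum_i\phi_k(i/n)^2e^{-\tau(i/n)},\qquad s_k'=\frac{c_0^2n}{N}\int\phi_k^2e^{-\lambda_V}.$$
Put $s^*=c_0^2\int\phi^2$. We claim that $\tau$ and $\mathcal K$ can be chosen so that, for some $\eta\asymp F^{-1/2}$,

$$\mathbb E\big((1+\eta)s_k-s_k'\big)_+\le CN^{-1/2},\qquad k\in\mathcal K. \tag{8.2}$$

Riemann-sum errors are $O(1/N)=o(F^{-1/2})$ and do not affect the following comparisons.

*Small $m$.* In this case $m=o(F)$. Take $\tau=c_0m^{-\beta}\sin(2\pi mt)$ if $\beta\le1$, and $\tau=c_0t$ if $\beta>1$. Then $\tau-\bar\tau\ge cm^{-\beta'}$ on an interval that fills a quarter of each $m$-cell. Let $\mathcal K$ index the $I_k$ contained in these intervals.

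For such $k$ we have $s_k\le s^*e^{-\bar\tau}(1-cF^{-1/2})$, and $\mathbb E|s_k'-s^*e^{-\bar\tau}|\le C(m/n)^{1/2}\le CN^{-1/2}$. This gives (8.2).

*Large $m$.* Take $\tau=0$ and $\mathcal K=\{1,\dots,F\}$. Then $s_k=s^*+O(1/N)$. The ratio $s_k'/s^*$ is an average of the variables $\exp\{-(2m/n)^{1/2}Z_\ell\}$, with weights at most $CF/m$.

If $m\le n$, this average has mean $e^{m/n}\ge1+cF^{-1/2}$ and variance at most $C/N$. If $m>n$, it exceeds the same average of the variables $e^{-\sqrt2Z_\ell}\mathbf 1\{Z_\ell<0\}$, which has mean greater than $2$ and variance at most $C/N$. In both cases (8.2) holds.

By (7.2), the expected posterior variance at ratio $s$ is $R(s)=\frac12\mathbb E\psi(\sqrt s\,\xi-s/2)$. Its derivative is $-\frac12\mathbb E(\psi\psi')(\sqrt s\,\xi-s/2)$, which is negative, continuous and bounded. Since $s_k\asymp1$,
$$R(s_k')\le R(s_k)-c\eta+C\big((1+\eta)s_k-s_k'\big)_+.$$

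Apply Lemma 6 with $p=(R(s_k))_k$. The Bayes risk in $\mathcal P_n$ is $\Phi(p)$. In $\mathcal Q_{n,m}$ it is
$$\mathbb E\,\Phi\big((R(s_k'))_k\big)\le\Phi(p)-c+C(F/N)^{1/2}.$$
Since $F/N\to0$, the distance does not tend to zero. $\square$

## 9. Divergence bounds.

We use a classical identity for the noncentral $\chi^2$ distribution. Let $Z\sim\mathcal N(\mu,I_p)$ with $p\ge2$. Then $|Z|^2\sim\chi^2_{p+2P}$, where $P$ is Poisson with mean $|\mu|^2/2$. Differentiating $\mathbb E|Z|^{-1}$ with respect to $\mu$, in both representations, gives $\mathbb E(Z/|Z|)=\mu\,\mathbb E\chi_{p+2+2P}^{-1}$. By Jensen's inequality,

$$\mathbb E\frac{\langle\mu,Z\rangle}{|Z|}\ge\frac{|\mu|^2}{(p+2+|\mu|^2)^{1/2}}. \tag{9.1}$$

### 9.1. Proof of Lemma 1.

Adjoin an independent $R\sim\chi_p$, and put $S=|X|^2$ and $Z=RX/|X|$. This is a bijection almost everywhere, and at $b=0$ it produces exactly the target law.

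Relative to $b=0$, the log-likelihood ratio of the target is $\langle\mu,Z\rangle-|\mu|^2/2$. That of the transformed data is $\varsigma^{-1}\sqrt S\,\langle\mu,Z\rangle/|Z|-|\mu|^2/2$.

The divergence is the expected difference under the target law. Using (9.1) and $\mathbb E\chi_p\ge\sqrt{p-1}$, it is at most
$$|\mu|^2\Big\{1-\Big(\frac{p-1}{p+2+|\mu|^2}\Big)^{1/2}\Big\}\le\frac{|\mu|^2(3+|\mu|^2)}p.\qquad\square$$

### 9.2. Proof of Lemma 2.

Put $S=S_++S_-$ and $W=(S_+-S_-)/S$. At $t=0$ these are independent, and $W$ has density proportional to $(1-w^2)^{\nu/2-1}$. This is the law of one coordinate of a uniform point on the unit sphere in $\mathbb R^{\nu+1}$.

Adjoin $R\sim\chi_{\nu+1}$, and put $G=RW$ and $T=R^2(1-W^2)$. At $t=0$, the variables $S\sim\varsigma^2\chi^2_{2\nu}$, $G\sim\mathcal N(0,1)$ and $T\sim\chi_\nu^2$ are independent. We include $T$ in the target as pure noise.

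Let $g=\sqrt\nu\,t$. Relative to $t=0$, the log-likelihood ratio of the target is $gG-g^2/2$. That of the transformed data is $S(1-\cosh t+W\sinh t)/(2\varsigma^2)$. The divergence is thus
$$g^2/2+\nu(\cosh t-1)-\nu\sinh t\;\mathbb EW,$$
where $W=G/(G^2+T)^{1/2}$ and the expectation is under the target law.

By (9.1) with $p=\nu+1$, and because $\sinh t/t\ge1$,
$$\nu\sinh t\;\mathbb EW\ge g^2\Big(1+\frac{3+g^2}\nu\Big)^{-1/2}\ge g^2-\frac{t^2(3+\nu t^2)}2.$$
Also $\nu(\cosh t-1)\le g^2/2+\nu t^4/2$. The divergence is therefore at most $3t^2/2+\nu t^4$. $\square$

## 10. Proof of Lemma 5.

The variables $(Y_{4j-1}-Y_{4j-3})/\sqrt2$ are independent. They have the form $\varsigma_j(\mu_j+\xi_j')$ with standard normal $\xi_j'$, where $|\mu_j|\le Cn^{-\alpha'}$ and $\log\varsigma_j^2=\tau(t_j)+O(n^{-\beta'})$ for $t_j=(4j-1)/n$.

The function $\mu\mapsto\mathbb E\log(\mu+\xi)^2$ is smooth and even. Therefore
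$$\log\{(Y_{4j-1}-Y_{4j-3})^2/2\}-\mathbb E\log\xi^2=\tau(t_j)+e_j,$$
where the $e_j$ are independent, have uniformly bounded moments of every order, and satisfy
$$|\mathbb Ee_j|\le C(n^{-\beta'}+n^{-2\alpha'})\le C\varepsilon.$$
The even $V_i$ have the same form, with centered normal errors.

In either case, let $\lambda$ be the least squares polynomial of degree less than $\lceil\beta\rceil$ on each $K$-cell. On one cell, write $\tau=p+R$, where $p$ is a Taylor polynomial of that degree. The remainder $R$ satisfies (4.1) with a bounded $\kappa$, because $K^{-\beta}\asymp\varepsilon$.

Rescale the cell to $(0,1]$. The normalized Gram matrix of the monomials converges to a nonsingular matrix. So each coefficient of $\lambda-p$ is a sum of $O(n/K)$ terms $R(t_j)+e_j$, with weights $O(K/n)$.

By the Marcinkiewicz–Zygmund inequality, the $L^q$ norm of each coefficient is at most $C_q\varepsilon$. Hence $\mathbb E\kappa_k(\tau-\lambda)^q\le C_q$.

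For $\hat\lambda$, each coefficient is the sum of a bias $O(\varepsilon)$ and a centered normal with variance $O(\varepsilon^2)$, and the same conclusion follows. $\square$

## 11. Proof of Lemma 6.

Let $s=\sum_ip_i$, and let $\varphi(y)$ be $1/2+(y-s)/(8\sqrt k)$ truncated to $[0,1]$. Define $\Phi(x)=\mathbb E\varphi(\sum_iB_i)$, where the $B_i$ are independent Bernoulli$(x_i)$. This function is affine in each coordinate. With $S_i=\sum_{l\ne i}B_l$,
$$\partial_i\Phi(x)=\mathbb E\{\varphi(S_i+1)-\varphi(S_i)\}\in[0,\ 1/(8\sqrt k)].$$

Suppose that $\sum_i|x_i-p_i|\le\sqrt k$. Then $|\mathbb ES_i-s|\le\sqrt k+1$ and $\operatorname{Var}S_i\le k/4$. By Chebyshev's inequality, with probability at least $3/4$ both $S_i$ and $S_i+1$ lie within $4\sqrt k$ of $s$, where $\varphi$ is linear. So $\partial_i\Phi(x)\ge3/(32\sqrt k)$.

Integrating along the segment from $p$ to $x$ proves the bound in this case. For more distant $x$ it follows by monotonicity. $\square$
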